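\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Itheorem}{Main results (informal summary)}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\per}{\textup{per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\El}{\mathcal{L}}
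\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\sech}{sech}

\title{A short construction of bright and dark pulses in the periodically forced Lugiato--Lefever equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bengel and de Rijk recently constructed bright and dark pulses in a damped nonlinear Schr\"odinger equation with periodic forcing, and determined the stability of the bright ones. We give short proofs of these results. The main difficulty is to show that a dark pulse with a long plateau is nondegenerate. We observe that two pulses with consecutive plateau lengths cannot both be degenerate, which follows from a Wronskian estimate. The argument needs no exponential dichotomies, no expansion of Floquet exponents, and no nonresonance condition. For bright pulses, one application of the implicit function theorem yields both the solution and the matrix that decides its stability. The associated frequency combs are obtained along the way.
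\end{abstract}

\section{Introduction}

We study stationary solutions to the Lugiato--Lefever equation
\begin{align}\label{eq:LLE}
\iu u_t=-du_{xx}+\iu\omega u_x+(\zeta-\gamma\iu)u-|u|^2u+\iu F(x),
\end{align}
which describes a Kerr ring resonator in the frame moving with a multi-mode pump. Here $d=\pm1$ is the dispersion, $\omega\in\R$ the speed of the pump, $\zeta>0$ the detuning, and $\gamma>0$ the damping. The forcing $F$ is continuous and $T$-periodic. When $\gamma$, $\omega$, and $F$ vanish, \eqref{eq:LLE} is the nonlinear Schr\"odinger (NLS) equation. It has the \emph{bright soliton} $\phi$ for $d=1$ and the \emph{black soliton}, or domain wall, $\psi$ for $d=-1$, where
\[
\phi(x)=\sqrt{2\zeta}\,\sech\big(\sqrt\zeta\,x\big),\qquad
\psi(x)=\sqrt\zeta\,\tanh\big(\sqrt{\zeta/2}\,x\big).
\]

For constant $F$, the stability of pulses bifurcating from $\phi$ was settled by Bengel~\cite{Bengel}. Persistence of $\psi$ under a small external potential was studied by Pelinovsky and Kevrekidis~\cite{PK}. Bengel and de Rijk~\cite{BdR} treated~\eqref{eq:LLE} with periodic $F$, relying on their concatenation theory~\cite{Toolbox}. Their results, of which we know no other proof, can be described as follows.

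\begin{Itheorem} Near the NLS limit, and under explicit conditions on $F$:
\begin{itemize}
\item[(i)] \emph{(Primary pulses).} Equation~\eqref{eq:LLE} has bright pulses close to one bright soliton, and dark pulses close to a pair of distant domain walls.
\item[(ii)] \emph{(Frequency combs).} Finitely many such pulses can be assembled into periodic solutions of arbitrarily large period.
\item[(iii)] \emph{(Stability).} A $(2\times2)$-matrix decides the stability of a bright pulse, and bright combs inherit stability or instability from their pulses.
\end{itemize}
\end{Itheorem}

The purpose of this paper is to prove all three statements by shorter and more elementary arguments. We use no result from~\cite{BdR} or~\cite{Toolbox}. Beyond textbook analysis, we only quote two classical facts on the NLS soliton, stated in \S\ref{sec:stab}.

\paragraph*{Function spaces.} We identify $\C$ with $\R^2$, so that multiplication by $-\iu$ becomes a skew-symmetric matrix $J$. We use the real Banach spaces
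\[
\X=H^2(\R)\oplus H^2_\per(0,T),\qquad \Y=L^2(\R)\oplus L^2_\per(0,T).
\]
The space $\X$ is an algebra, and taking the periodic part respects products. Hence the periodic part of a stationary solution in $\X$ is again a stationary solution. Spectra refer to complexified operators on $L^2$ with domain $H^2$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$-product of $\C^2$-valued functions, so on $\R^2$-valued ones it equals $\Re\int f\bar k$. A stationary solution is \emph{nondegenerate} if its linearization $H^2(\R)\to L^2(\R)$ is invertible.

\paragraph*{Outline of paper.} Section~\ref{sec:main} states the results and explains the method. Bright pulses are constructed in Section~\ref{sec:bright}, and their spectrum is located in Section~\ref{sec:stab}. Section~\ref{sec:dark} treats dark pulses and Section~\ref{sec:combs} frequency combs. Appendix~\ref{app}, which the proofs do not use, concerns the position of the dark pulse.

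\section{Main results}\label{sec:main}

Throughout, $\zeta,T>0$ and $\omega\in\R$ are fixed. We use the scalings of~\cite{BdR}.

\subsection{Anomalous dispersion regime}

For $d=1$ we consider
\begin{align}\label{eq:bright}
\iu u_t=-u_{xx}+\zeta u-|u|^2u+\iu\eps(\omega u_x-u+F(x)).
\end{align}
Its linearization about $u$ is $\El_\eps(u)-\eps$, where $\El_\eps(u)=JL_\eps(u)$ and
\[
L_\eps(u)h=-h''+\zeta h-2|u|^2h-u^2\bar h+\iu\eps\omega h'
\]
is self-adjoint. Put $\phi_{\theta,\sigma}=\eu^{\iu\theta}\phi(\cdot-\sigma)$ and $g(\theta,\sigma)=\eu^{-\iu\theta}\int_\R F(x+\sigma)\phi(x)\,\de x$. The function $g$ is smooth because $\phi$ is. Define
\[
A_{\theta,\sigma}=\begin{pmatrix}-\Im g_{\sigma\sigma}&-\Re g_\sigma\\-\Re g_\sigma&\Im g\end{pmatrix},\qquad
B=\begin{pmatrix}\sqrt\zeta&0\\0&-1/\sqrt\zeta\end{pmatrix},\qquad
D_{\theta,\sigma}(z)=\det(A_{\theta,\sigma}+z^2B).
\]
We call $(\theta,\sigma)$ \emph{admissible} if $\Re g+\iu\Im g_\sigma=4\sqrt\zeta$ at this point and $D_{\theta,\sigma}(0)\ne0$. These are the hypotheses of~\cite[Theorem~2.1]{BdR}.

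\begin{Theorem}[Bright primary pulse]\label{thm:bright}
Let $(\theta_0,\sigma_0)$ be admissible. There is $C>0$ such that, for all small $\eps>0$, equation~\eqref{eq:bright} has a nondegenerate stationary solution $u_\eps\in\X$ with the following properties.
\begin{itemize}
\item[(i)] \emph{(Approximation).} Its periodic part $v_\eps$ is a stationary solution, and
\[
\|u_\eps-\phi_{\theta_0,\sigma_0}-v_\eps\|_{H^2}\le C\eps,\qquad
\|v_\eps+\iu\eps(-\partial_x^2+\zeta)^{-1}F\|_{H^2_\per(0,T)}\le C\eps^2.
\]
\item[(ii)] \emph{(Stability).} If the four roots of $D_{\theta_0,\sigma_0}$ are distinct and purely imaginary, then the spectrum of $\El_\eps(u_\eps)-\eps$ lies in $\{\Re\lambda<-\eps/2\}$.
\item[(iii)] \emph{(Instability).} If some root is not purely imaginary, then $\El_\eps(u_\eps)-\eps$ has an eigenvalue with positive real part.
\end{itemize}
\end{Theorem}

\begin{Corollary}[Bright frequency combs]\label{cor:bright}
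Let $(\theta_j,\sigma_j)$, $j=1,\dots,M$, be admissible. There is $C>0$ such that the following holds for each small $\eps>0$, all sufficiently large $K\in\N$, and all $\ell\in T\N$ with $\ell\ge(M+1)KT$. Equation~\eqref{eq:bright} has an $\ell$-periodic stationary solution $u$ with
\[
\sup_{x\in[0,\ell]}\Big|u(x)-v_\eps(x)-\sum_{j=1}^M\phi_{\theta_j,\sigma_j}(x-jKT)\Big|\le C\eps.
\]
If every $D_{\theta_j,\sigma_j}$ has four distinct purely imaginary roots, then for all $k\in\N$ the spectrum of $\El_\eps(u)-\eps$ on $L^2_\per(0,k\ell)$ lies in $\{\Re\lambda<-\eps/2\}$. If some $D_{\theta_j,\sigma_j}$ has a root outside $\iu\R$, then the spectrum on $L^2_\per(0,\ell)$ meets $\{\Re\lambda>0\}$.
\end{Corollary}

\subsection{Normal dispersion regime}

For $d=-1$ we take $F$ real and consider
\begin{align}\label{eq:dark}
\iu u_t=u_{xx}+\zeta u-|u|^2u+\iu\eps(\omega u_x-u)+\eta F(x).
\end{align}
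The walls are pinned at zeros of the Melnikov function $\M(\sigma)=\int_\R F(x+\sigma)\psi'(x)\,\de x$.

\begin{Theorem}[Dark primary pulse]\label{thm:dark}
Assume $\int_0^TF<0$. Let $\sigma_-$ and $\sigma_+$ be simple zeros of $\M$, possibly equal, and put
\[
c=\tfrac12(\sigma_++\sigma_-),\qquad X_n=nT+\tfrac12(\sigma_+-\sigma_-).
\]
There exist $C,\eta_0>0$ such that, for every $\eta\in(0,\eta_0)$ and all sufficiently large $N\in\N$, at least one $n\in\{N,N+1\}$ has the following property. For all sufficiently small $\eps>0$, equation~\eqref{eq:dark} has a nondegenerate stationary solution $u\in\X$ with
\begin{align}\label{eq:profile}
|u(c\pm x)+\psi(x-X_n)|\le C\eta,\qquad x\ge0.
\end{align}
\end{Theorem}

\begin{Corollary}[Dark frequency combs]\label{cor:dark}
Let $u$ be a pulse from Theorem~\ref{thm:dark} with periodic part $v$, and let $M\in\N$ and $\delta>0$. For all large $K\in\N$ and all $\ell\in T\N$ with $\ell\ge(M+1)KT$, equation~\eqref{eq:dark} has an $\ell$-periodic stationary solution that differs on $[0,\ell]$ by at most $\delta$ from $v+\sum_{j=1}^M(u-v)(\cdot-jKT)$.
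\end{Corollary}

\begin{Remark}\label{rem:compare}
Given one simple zero $\sigma_0$, take $\sigma_\pm=\sigma_0$, $\eta_j=\eta_0/(j+1)$, $n_j\ge j$, and $\eps_j\le1/j$. This gives the sequence of pulses in~\cite[Theorem~2.5]{BdR}, with error $C/j$ and with $x$ measured from $\sigma_0$. That theorem is printed with center $c=0$. If $F$ is even, the choice $\sigma_\pm=\pm\sigma_0$ gives exactly this. For general $F$ a shift of the origin is unavoidable, as Appendix~\ref{app} proves.

We have also corrected two slips in the statements of~\cite{BdR}. The bright soliton is $\eu^{\iu\theta_0}\phi(\cdot-\sigma_0)$, as in the proof given there, and the background of a dark comb is counted once rather than $M$ times.
\end{Remark}

\subsection{Method of proof}

For dark pulses we keep the three stages of~\cite{BdR}: construct real fronts at $\eps=0$, join two of them, and switch on $\eps$. The last stage requires $\partial_x^2+\zeta-u^2$ to be invertible at the real pulse $u$. This is the hard step, because zero lies in the absolute spectrum~\cite{SS} of the plateau. In~\cite{BdR} it is handled by expanding the Floquet exponents, reducing to a boundary-value problem with exponential dichotomies, solving that problem along the plateau, and applying Kronecker's theorem under a nonresonance condition on $\eta$.

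We never solve this problem. Lengthening the plateau by $2T$ changes the two halves of the pulse only by translations and exponentially small errors. If the pulse were degenerate both before and after, the plateau's transfer matrix over length $2T$ would have a real eigenvector. The sign of $\int_0^TF$ excludes this. The Wronskian estimate involved is related to Gordon's lemma~\cite{Gordon}, and especially to Liu's proof of it~\cite{Liu}, where a normalized eigenfunction is compared with its own translate.

The remaining tools are classical in spirit. Lemma~\ref{lem:pin} is a symmetry-breaking result of the kind found in~\cite{Dancer}, proved by the rescaling used in~\cite{CR}. It produces both bright pulses and dark fronts. It also gives the matrix $A_{\theta,\sigma}$ directly, which removes the computations in~\cite[Appendix~A]{BdR}. The pencil $A+z^2B$ goes back to~\cite{KKS}, and Weinstein's coercivity estimate~\cite{Weinstein} replaces the Krein index count. Lemma~\ref{lem:glue} is a shadowing lemma in the style of Angenent~\cite{Angenent}, and takes the place of~\cite{Toolbox}.

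\section{Existence of bright primary pulses}\label{sec:bright}

In the following lemma, $(X,Y)$ stands for $(\X,\Y)$ or for $(C_b^2(\R),C_b(\R))$.

\begin{Lemma}[Pinning]\label{lem:pin}
Let $\F_\eps=\F_0+\eps\G$ with $\F_0,\G\colon X\to Y$ smooth. Let $\varphi_p$, $p\in\R^m$, be a smooth family of zeros of $\F_0$, and put $k_i(p)=\partial_{p_i}\varphi_p$. Assume that the functionals $\langle\cdot,k_i(p)\rangle\in Y^*$ are smooth in $p$ and vanish on the range of $D\F_0(\varphi_p)$. Assume that $L=D\F_0(\varphi_{p_0})$ is Fredholm of index zero and that the $k_i=k_i(p_0)$ form a basis of its kernel. Define $\Phi_j(p)=\langle\G(\varphi_p),k_j(p)\rangle$.

If $\Phi(p_0)=0$ and $D\Phi(p_0)$ is invertible, then there is a smooth curve $u_\eps$ with $u_0=\varphi_{p_0}$ and $\F_\eps(u_\eps)=0$. For small $\eps\neq0$ the operator $D\F_\eps(u_\eps)\colon X\to Y$ is invertible, and
\begin{align}\label{eq:matrix}
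\langle D\F_\eps(u_\eps)k_i,k_j\rangle=\eps\,\partial_{p_i}\Phi_j(p_0)+O(\eps^2).
\end{align}
\end{Lemma}

\begin{proof}
Let $W$ be a closed complement of $\ker L$. For $w\in W$ set
\[
\Hc(p,w,\eps)=\eps^{-1}\F_\eps(\varphi_p+\eps w)=\int_0^1D\F_0(\varphi_p+s\eps w)w\,\de s+\G(\varphi_p+\eps w).
\]
This map is smooth, also at $\eps=0$, and $\langle\Hc(p,w,0),k_j(p)\rangle=\Phi_j(p)$. The range of $L$ has codimension $m$, so it is the annihilator of the $k_j$. Hence $\Hc(p_0,w_0,0)=0$ for some $w_0\in W$. Let $\Hc'$ be the derivative in $(p,w)$ at this point. Differentiating the identity for $\Phi_j$ gives
\begin{align}\label{eq:Hprime}
\langle\Hc'(\dot p,\dot w),k_j\rangle=D\Phi_j(p_0)\dot p.
\end{align}
Thus $\Hc'(\dot p,\dot w)=0$ forces $\dot p=0$, then $L\dot w=0$, and so $\dot w=0$. As a finite-rank perturbation of $(\dot p,\dot w)\mapsto L\dot w$, the operator $\Hc'$ has index zero. It is therefore invertible. The implicit function theorem gives a smooth curve $(p_\eps,w_\eps,\eps)$ of zeros of $\Hc$, and we put $u_\eps=\varphi_{p_\eps}+\eps w_\eps$. By the chain rule,
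\[
D\F_\eps(u_\eps)\Big(\sum_i\dot p_i\,k_i(p_\eps)+\eps\dot w\Big)=\eps\big(\Hc'+O(\eps)\big)(\dot p,\dot w).
\]
For small $\eps\ne0$ the argument on the left runs bijectively through $X$, so $D\F_\eps(u_\eps)$ is invertible. Taking $\dot w=0$ and using~\eqref{eq:Hprime}, we obtain~\eqref{eq:matrix} with $k_i(p_\eps)$ in place of $k_i$. This replacement costs $O(\eps^2)$, since the functional $\langle D\F_\eps(u_\eps)\,\cdot\,,k_j\rangle$ vanishes at $\eps=0$.
\end{proof}

\paragraph*{Construction of the pulse.} We apply the lemma on $(\X,\Y)$ with
\[
\F_0(u)=-u''+\zeta u-|u|^2u,\qquad \G(u)=\iu(\omega u'-u+F),\qquad \varphi_p=\phi_{\theta,\sigma},\quad p=(-\sigma,\theta).
\]
Then $k_1(p)=\phi_{\theta,\sigma}'$ and $k_2(p)=\iu\phi_{\theta,\sigma}$ decay exponentially, and they annihilate the range of $D\F_0(\varphi_p)$ by integration by parts. This operator is a compact perturbation of the isomorphism $-\partial_x^2+\zeta$, and its kernel elements have zero periodic part. After a phase rotation it splits into two scalar Schr\"odinger operators, with simple zero modes $\phi'$ and $\phi$. So its kernel is spanned by $k_1(p)$ and $k_2(p)$.

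Using $\|\phi\|_{L^2}^2=4\sqrt\zeta$ and $g_\theta=-\iu g$, we find
\[
\Phi=\big(\Im g_\sigma,\ \Re g-4\sqrt\zeta\big),\qquad D\Phi=A_{\theta,\sigma}.
\]
Admissibility is thus precisely the hypothesis of the lemma, and we obtain a smooth curve of solutions $u_\eps\in\X$ through $\phi_{\theta_0,\sigma_0}$. The periodic part satisfies $v_0=0$ and $\F_\eps(v_\eps)=0$, so $\partial_\eps v_\eps|_{\eps=0}=-\iu(-\partial_x^2+\zeta)^{-1}F$. Taylor's theorem now gives Theorem~\ref{thm:bright}(i). By the implicit function theorem, $v_\eps$ is the only small $T$-periodic solution, so it does not depend on $(\theta_0,\sigma_0)$.

\section{Stability and nondegeneracy of bright pulses}\label{sec:stab}

Write $L_\eps=L_\eps(u_\eps)$, $\El_\eps=JL_\eps$, $A=A_{\theta_0,\sigma_0}$, and $D=D_{\theta_0,\sigma_0}$. Note that $L_\eps-L_0=O(\eps)$ as a map $H^1\to L^2$. Regard $k_1$, $k_2$, and
\[
m_1=-\tfrac{\iu}{2}(x-\sigma_0)\phi_{\theta_0,\sigma_0},\qquad m_2=\partial_\zeta\phi_{\theta_0,\sigma_0}
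\]
as $\R^2$-valued functions. Direct computation gives $\El_0m_i=k_i$ and
\begin{align}\label{eq:products}
\langle Jk_i,k_j\rangle=0,\qquad \langle Jm_i,k_j\rangle=-\langle Jk_i,m_j\rangle=\langle L_0m_i,m_j\rangle=B_{ij}.
\end{align}
Since $D\F_\eps(u_\eps)=L_\eps+\eps J$, formula~\eqref{eq:matrix} becomes
\begin{align}\label{eq:LA}
\langle L_\eps k_i,k_j\rangle=\eps A_{ij}+O(\eps^2).
\end{align}
We quote two classical facts on the NLS soliton; see~\cite{Weinstein} and~\cite{KP}.
\begin{itemize}
\item[(F1)] Zero is an isolated point of the spectrum of $\El_0$. Its spectral projection $\Pi_0$ has range $E=\operatorname{span}\{k_1,k_2,m_1,m_2\}$ and kernel $(JE)^\perp$.
\item[(F2)] There is $c_0>0$ with $\langle L_0h,h\rangle\ge c_0\|h\|_{H^1}^2$ for all $h\in H^1\cap(JE)^\perp$.
\end{itemize}
We also use that, for any self-adjoint $L$,
\begin{align}\label{eq:null}
JLh=\lambda h\ \text{ and }\ \Re\lambda\ne0\qquad\Longrightarrow\qquad\langle Lh,h\rangle=0.
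\end{align}
This holds because $\lambda\langle h,Lh\rangle=\langle JLh,Lh\rangle$ is purely imaginary, while $\langle h,Lh\rangle$ is real.

\begin{Proposition}[Spectrum of the bright pulse]\label{prop:spec}
Let $z_1,\dots,z_4$ be the roots of $D$. For small $\eps>0$, the operator $\El_\eps$ has four eigenvalues $\sqrt\eps\,(z_j+o(1))$, counted with multiplicity. They are purely imaginary if the $z_j$ are distinct and purely imaginary. The rest of the spectrum lies in $\{|\Re\lambda|<\eps/2\}$.
\end{Proposition}

\begin{proof}
Let $\Pi_\eps$ be the spectral projection of $\El_\eps$ for a small fixed disc centered at $0$. It is real, has rank four, and satisfies $\Pi_\eps-\Pi_0=O(\eps)$ as a map $L^2\to H^2$.

\emph{Inside the disc.} Take the real basis $(e_a)=(\eps^{-1/2}\Pi_\eps k_1,\ \eps^{-1/2}\Pi_\eps k_2,\ \Pi_\eps m_1,\ \Pi_\eps m_2)$ of the range of $\Pi_\eps$. Since $L_\eps k_i=O(\eps)$, replacing $k_i$ and $k_j$ by their projections changes~\eqref{eq:LA} only by $O(\eps^2)$. Together with~\eqref{eq:products} this gives
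\[
G(z):=\Big(\big\langle(L_\eps+\sqrt\eps\,zJ)e_a,e_b\big\rangle\Big)_{a,b}
=\begin{pmatrix}A&-zB\\zB&B\end{pmatrix}+O\big(\sqrt\eps\,(1+|z|)\big).
\]
The coefficient of $z$ is invertible, and $L_\eps+\lambda J=-J(\El_\eps-\lambda)$. Hence $\det G(z)$ is a nonzero multiple of the characteristic polynomial of $\El_\eps$ on the range of $\Pi_\eps$, evaluated at $\sqrt\eps z$. As $\eps\to0$ it converges to the quartic $\det B\cdot D(z)$, so its roots converge to the $z_j$. Moreover $G(-\bar z)=G(z)^*$, so its roots are symmetric about $\iu\R$. A simple root $z_j\in\iu\R$ therefore stays on $\iu\R$.

\emph{Outside the disc.} Let $|\Re\lambda|\ge\eps/2$. The operator $\El_\eps(v_\eps)$ differs from the skew-adjoint operator $\El_\eps(0)$ by a bounded term of size $O(\eps^2)$, so $\El_\eps(v_\eps)-\lambda$ is invertible. As $\El_\eps-\El_\eps(v_\eps)\colon H^2\to L^2$ is compact, $\lambda$ can only be in the spectrum of $\El_\eps$ as an eigenvalue. If it lies outside the disc, an eigenfunction $h$ satisfies $\Pi_\eps h=0$. Then $\|\Pi_0h\|_{H^1}\le C\eps\|h\|_{L^2}$, and (F2) applied to $h-\Pi_0h$ yields $\langle L_\eps h,h\rangle\ge(c_0-C\eps)\|h\|_{H^1}^2>0$. This contradicts~\eqref{eq:null}.
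\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:bright}.} Part~(i) was proved in \S\ref{sec:bright}, and~(ii) is immediate from the proposition. Since $D(0)\ne0$, the four small eigenvalues have modulus of exact order $\sqrt\eps$, so $\El_\eps-\eps$ is invertible. In case~(iii), the even polynomial $D$ has a root $z_j$ with $\Re z_j>0$, and $\sqrt\eps(z_j+o(1))-\eps$ has positive real part. \qed

\section{Existence of dark pulses}\label{sec:dark}

\paragraph*{Concatenation.} Consider, for vector-valued $u$,
\[
\F(u)=a_2u''+a_1u'+\mathcal N(x,u).
\]
Here $a_1,a_2$ are constant real matrices, $a_2$ is invertible, and $\mathcal N$ is a real polynomial in $u$ with continuous $T$-periodic coefficients. Write $\A(U)=D\F(U)$. Let $\Omega$ be $\R$ or a circle $\R/\ell\Z$ with $\ell\in T\N$, and fix a finite set $\mathcal Z\subset C_b(\R)$. We call a function $U$ on $\Omega$ \emph{$R$-close to $\mathcal Z$} if $\Omega$ has length greater than $R$ and, on every interval of length $R$, it is within $1/R$ of some $T\Z$-translate of an element of $\mathcal Z$.

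\begin{Lemma}[Shadowing]\label{lem:glue}
Let $\mathcal K\subset\C$ be compact and disjoint from the $L^2(\R)$-spectrum of $\A(Z)$ for all $Z\in\mathcal Z$. There exist $R,C,\delta>0$, independent of $\Omega$, such that every $U$ that is $R$-close to $\mathcal Z$ has the following properties.
\begin{itemize}
\item[(a)] For $\lambda\in\mathcal K$, the operator $\A(U)-\lambda\colon H^2(\Omega)\to L^2(\Omega)$ has an inverse of norm at most $C$.
\item[(b)] If $0\in\mathcal K$, $U\in H^2_{\mathrm{loc}}$, and $\|\F(U)\|_{L^2}\le\delta$, then $\F$ has a zero $u$ such that $\|u-U\|_{H^2}\le2C\|\F(U)\|_{L^2}$ and $\A(u)$ is invertible.
\end{itemize}
\end{Lemma}

\begin{proof}
Fix a real $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\|\chi\|_{L^2}=1$, and put $\chi_y=R^{-1/2}\chi((\cdot-y)/R)$. Let $h\in H^2(\Omega)$ and $r_y=\|(|\chi_y'|+|\chi_y''|)(|h|+|h'|)\|$, where unlabeled norms are in $L^2$. Let $Z$ be the translate that approximates $U$ on the support of $\chi_y$. With $C$ independent of $R\ge1$ and $\lambda\in\mathcal K$,
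\[
\sum_{j=0}^2\|\chi_yh^{(j)}\|\le C\big(\|(\A(Z)-\lambda)(\chi_yh)\|+r_y\big)
\le C\big(\|\chi_y(\A(U)-\lambda)h\|+R^{-1}\|\chi_yh\|+r_y\big).
\]
Square and integrate over $y\in\Omega$. Since $\int\chi_y^2\,\de y=1$ and $\int r_y^2\,\de y\le CR^{-2}\|h\|_{H^1}^2$, we obtain $\|h\|_{H^2}\le C\|(\A(U)-\lambda)h\|$ for large $R$. The same argument applies to the adjoint, which proves~(a).

For~(b), the remainder $Q(w)=\F(U+w)-\F(U)-\A(U)w$ is quadratically small from $H^2$ to $L^2$, uniformly in $U$ and $\Omega$. For small $\delta$, the map $w\mapsto-\A(U)^{-1}(\F(U)+Q(w))$ is therefore a contraction on the ball of radius $2C\|\F(U)\|$ in $H^2$. Its fixed point gives $u=U+w$, and $\A(u)$ is invertible by a Neumann series.
\end{proof}

\paragraph*{Real fronts and pulses.} For $\eps=0$, real stationary solutions to~\eqref{eq:dark} satisfy
\begin{align}\label{eq:real}
u''+\zeta u-u^3+\eta F=0.
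\end{align}
About such a solution, the linearized stationary equation decouples into $L_+(u)=\partial_x^2+\zeta-3u^2$ for the real part and $L_-(u)=\partial_x^2+\zeta-u^2$ for the imaginary part. From now on $\eta>0$ is small. Constants may depend on $\eta$ only if they carry the subscript $\eta$, and they never depend on $n$. Since $\partial_x^2-2\zeta$ is invertible on periodic functions, \eqref{eq:real} has $T$-periodic solutions $v_\pm=\pm\sqrt\zeta+O(\eta)$.

\begin{Lemma}[Front and back]\label{lem:front}
Equation~\eqref{eq:real} has solutions $f_\pm$ with $\|f_\pm\pm\psi(\cdot-\sigma_\pm)\|_{L^\infty}\le C\eta$, for which $L_+(f_\pm)\colon H^2(\R)\to L^2(\R)$ is invertible. They satisfy
\begin{align}\label{eq:decay}
|(f_\pm-v_-)^{(j)}(\pm x)|+|(f_\pm-v_+)^{(j)}(\mp x)|\le C\eu^{-\sqrt\zeta x},\qquad x\ge0,\quad j=0,1,2.
\end{align}
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:pin} on $(C_b^2,C_b)$ with parameter $\eta$, $\G=F$, and $\varphi_p=\mp\psi(\cdot-p)$. The operator $L_+(\psi)$ is a compact perturbation of the isomorphism $\partial_x^2-2\zeta$. A bounded zero mode has vanishing Wronskian with $\psi'$, so it is a multiple of $\psi'$. As $\Phi=\pm\M$, the lemma yields $f_\pm$ and shows that $L_+(f_\pm)$ is injective on $C_b^2$, hence on $H^2(\R)$. There it is also Fredholm of index zero, because $\zeta-3f_\pm^2\le-\zeta$ outside a compact set.

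Let $f$ be one of $f_\pm$, and let $v$ be the state $v_\pm$ near which it lies at one end. The bounded function $w=f-v$ solves $w''=(f^2+fv+v^2-\zeta)w$. The coefficient is at least $\zeta$ on a half-line independent of $\eta$. The maximum principle gives~\eqref{eq:decay} for $j=0$, and the equation gives it for $j=1,2$.
\end{proof}

Put $\mu=\sqrt\zeta\,T$. Choose a smooth function $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, and set
\[
U_n=\chi f_-(\cdot+nT)+(1-\chi)f_+(\cdot-nT).
\]
On any fixed bounded interval, both translates equal $v_++O(\eu^{-\mu n})$ in $C^2$. Hence $U_n$ solves~\eqref{eq:real} up to $O(\eu^{-\mu n})$ in $L^2$, and for any $R$ it is $R$-close to $\{f_-,f_+\}$ once $n$ is large. For large $n$, Lemma~\ref{lem:glue}(b) gives a real solution $u_n\in v_-+H^2(\R)$ to~\eqref{eq:real} such that $L_+(u_n)$ is invertible and
\begin{align}\label{eq:halves}
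|u_n(x)-f_\pm(x\mp nT)|\le C_\eta\eu^{-\mu n}\qquad\text{for }\pm x\ge0.
\end{align}

\paragraph*{Nondegeneracy.} It remains to invert $L_-(u_n)=\partial_x^2-V_n$, where $V_n=u_n^2-\zeta$. Put $V_\pm=v_\pm^2-\zeta$, so that $V_\pm=O(\eta)$.

\begin{Lemma}[End state and plateau]\label{lem:hill}
For small $\eta>0$ the following holds.
\begin{itemize}
\item[(a)] There is $\kappa_\eta>0$ with $\int(h'^2+V_-h^2)\ge\kappa_\eta\int h^2$ for all real $h$ in $H^1(\R)$ or in $H^1_\per(0,T)$.
\item[(b)] The transfer matrix $P$ of $h''=V_+h$ from $-T$ to $T$ has no real eigenvector.
\end{itemize}
\end{Lemma}

\begin{proof}
Integrating~\eqref{eq:real} over a period gives $\int_0^Tv_\pm V_\pm=\eta\int_0^TF$. The means of $V_\pm$ therefore satisfy
\[
\bar V_\pm=\pm\frac{\eta}{T\sqrt\zeta}\int_0^TF+O(\eta^2).
\]
So $\bar V_+<0$, while $\bar V_-$ is positive and of exact order $\eta$. Write $V_-=\bar V_-+q'$ with $q=O(\eta)$ periodic. Then~(a) follows from
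\[
\int\big(h'^2+V_-h^2\big)=\int\big((h'-qh)^2+(\bar V_--q^2)h^2\big).
\]
A real eigenvector of $P$ would give a real solution $h\ne0$ such that $h(\cdot+2T)$ is a multiple of $h$. If $h$ has a zero, it has two at distance $2T$. Sturm comparison rules this out once $|V_+|<(\pi/2T)^2$. Otherwise $r=h'/h$ is $2T$-periodic, and $0=\int_{-T}^Tr'=\int_{-T}^T(V_+-r^2)<0$. This proves~(b).
\end{proof}

The next lemma is the heart of the proof.

\begin{Lemma}[Consecutive plateau lengths]\label{lem:key}
For each small $\eta>0$ and all large $n$, at least one of the operators $L_-(u_n),L_-(u_{n+1})\colon H^2(\R)\to L^2(\R)$ is invertible.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:hill}(a), $L_-(u_n)$ is a compact perturbation of the isomorphism $L_-(v_-)$. If it is not invertible, there is thus a real $h_n\in H^2(\R)$ with $h_n''=V_nh_n$ and $\|h_n\|_{L^2}=1$. Put $H_n=(h_n,h_n')$. We first show that, for large $n$,
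\begin{align}\label{eq:lower}
|H_n(x)|^2\ge\eu^{-\mu n/2}\qquad\text{for }|x|\le T.
\end{align}
By~\eqref{eq:decay} and~\eqref{eq:halves}, there is an interval $I_n=[-nT-R_\eta,nT+R_\eta]$ outside which $|V_n-V_-|\le\kappa_\eta/2$. Lemma~\ref{lem:hill}(a) gives
\[
\kappa_\eta\le\int_\R(h_n'^2+V_-h_n^2)=\int_\R(V_--V_n)h_n^2\le\frac{\kappa_\eta}2+C\int_{I_n}h_n^2.
\]
Hence $h_n^2\ge c_\eta/n$ somewhere in $I_n$, with $c_\eta>0$. The function $e=\eta h_n^2+h_n'^2$ satisfies $|e'|\le\eta^{-1/2}(\eta+|V_n|)e$. Moreover $\int_{I_n}|V_n|\le C\eta n+C_\eta$, by~\eqref{eq:decay}, \eqref{eq:halves}, and $V_+=O(\eta)$. After decreasing $c_\eta$, Gr\"onwall's lemma yields $e\ge c_\eta n^{-1}\eu^{-C\sqrt\eta\,n}$ on $I_n$. This implies~\eqref{eq:lower} when $C\sqrt\eta<\mu/2$.

Now suppose that $h_n$ and $h_{n+1}$ both exist for infinitely many $n$. By~\eqref{eq:halves},
\[
|V_{n+1}(x\pm T)-V_n(x)|\le C_\eta\eu^{-\mu n}\qquad\text{for }\pm x\ge0.
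\]
The Wronskian of $h_n$ and $h_{n+1}(\cdot\pm T)$ vanishes at $\pm\infty$, and its derivative is this difference of potentials times $h_n\,h_{n+1}(\cdot\pm T)$. Integrating over $\pm x\ge0$ and using Cauchy--Schwarz, we get
\[
\big|\det\big(H_n(0),H_{n+1}(\pm T)\big)\big|\le C_\eta\eu^{-\mu n}.
\]
In view of~\eqref{eq:lower}, the lines spanned by $H_{n+1}(-T)$ and $H_{n+1}(T)$ both make an angle at most $C_\eta\eu^{-\mu n/2}$ with the line spanned by $H_n(0)$. Along a subsequence they converge to one and the same real line. But $H_{n+1}(T)=(P+o(1))H_{n+1}(-T)$, since $V_{n+1}\to V_+$ uniformly on $[-T,T]$. The limiting line is therefore invariant under $P$, contradicting Lemma~\ref{lem:hill}(b).
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:dark}.} Fix a small $\eta$ and a large $N$, and choose $n\in\{N,N+1\}$ with $L_-(u_n)$ invertible. By Lemma~\ref{lem:front} and~\eqref{eq:halves}, the function $u_n$ satisfies~\eqref{eq:profile}. The right-hand side of~\eqref{eq:dark} is a smooth map $\X\times\R\to\Y$ of $(u,\eps)$. It vanishes at $(u_n,0)$, where its $u$-derivative is $L_+(u_n)\oplus L_-(u_n)$.

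This derivative is triangular with respect to the splitting into localized and periodic parts. Its diagonal blocks are $L_\pm(u_n)$ on $H^2(\R)$ and $L_\pm(v_-)$ on $H^2_\per(0,T)$. The former are invertible by construction. The latter are negative definite, by Lemma~\ref{lem:hill}(a) and $L_+(v_-)\le L_-(v_-)$. The implicit function theorem continues $u_n$ to small $\eps>0$. Nondegeneracy and~\eqref{eq:profile}, with $C$ doubled, persist by continuity. \qed

\section{Frequency combs}\label{sec:combs}

We prove Corollaries~\ref{cor:bright} and~\ref{cor:dark} together. Fix the parameters and write the equation as $u_t=\F(u)$. Let $Z_1,\dots,Z_M\in\X$ be the nondegenerate pulses, with common periodic part $v$.

\paragraph*{Existence.} Let $\beta\in C_c^\infty(-T/3,T/3)$ equal $1$ near $0$, and put $\beta_K=\beta(\cdot/K)$. On $\R/\ell\Z$ define
\[
U=v+\sum_{j=1}^M\big(\beta_K(Z_j-v)\big)(\cdot-jKT).
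\]
As $K\to\infty$, we have $\beta_K(Z_j-v)\to Z_j-v$ in $H^2(\R)$, and the gaps between the supports grow. Uniformly in $\ell$, therefore, $\|\F(U)\|_{L^2}\to0$, and for any $R$ the function $U$ is eventually $R$-close to $\{Z_1,\dots,Z_M\}$. Lemma~\ref{lem:glue}(b) gives solutions $u$ with $\|u-U\|_{H^2}\to0$. These are again eventually $R$-close, also as functions on $\R/k\ell\Z$. This proves Corollary~\ref{cor:dark} and, with Theorem~\ref{thm:bright}(i), the estimate in Corollary~\ref{cor:bright}.

\paragraph*{Stability.} On a circle, the spectrum of $\El_\eps(u)$ consists of eigenvalues. If $\El_\eps(u)h=\lambda h$ with $\Re\lambda\ne0$, then~\eqref{eq:null} gives $\|h\|_{H^1}\le C\|h\|_{L^2}$. Hence
\[
|\lambda|\,\|h\|_{L^2}^2=|\langle\El_\eps(u)h,h\rangle|\le C\|h\|_{H^1}^2\le C_0\|h\|_{L^2}^2,
\]
with $C_0$ independent of $K$, $\ell$, and $k$. So the spectrum of $\A(u)=\El_\eps(u)-\eps$ in $\{\Re\lambda\ge-\eps/2\}$ is confined to a fixed compact subset $\mathcal K$ of this half-plane. If every pulse is as in Theorem~\ref{thm:bright}(ii), then Lemma~\ref{lem:glue}(a) excludes $\mathcal K$ for large $K$.

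\paragraph*{Instability.} Let $\A(Z_j)h=\lambda_0h$ with $h\neq0$ and $\Re\lambda_0>0$. By Proposition~\ref{prop:spec}, a small circle $\Gamma$ around $\lambda_0$ in the right half-plane avoids the spectra of all the pulses. By Lemma~\ref{lem:glue}(a), the resolvent of $\A(u)$ is bounded on $\Gamma$, uniformly for large $K$. If $\Gamma$ enclosed no spectrum of $\A(u)$, the maximum principle would give the same bound at $\lambda_0$. This is impossible for large $K$, since $h_K=(\beta_Kh)(\cdot-jKT)$ satisfies $\|h_K\|_{L^2}\to\|h\|_{L^2}$ and $\|(\A(u)-\lambda_0)h_K\|_{L^2}\to0$ uniformly in $\ell$. \qed

\appendix
\section{The center of the dark pulse}\label{app}

We justify the claim in Remark~\ref{rem:compare} that the center cannot always be $0$. Take $\omega=0$ and $F(x)=-1+a\sin x$. Then $\M(\sigma)=-2\sqrt\zeta+a\sin\sigma\int_\R\psi'(x)\cos x\,\de x$, and the integral is positive. For large $a$, all hypotheses of Theorem~\ref{thm:dark} hold.

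\begin{Proposition}
For this $F$, no sequence of stationary solutions $u$ to~\eqref{eq:dark} with $\eta,\eps\downarrow0$ and $X\to\infty$ satisfies $\sup_{x\ge0}|u(\pm x)+\psi(x-X)|\to0$ for both signs.
\end{Proposition}

\begin{proof}
Suppose otherwise. All estimates below are uniform in $x$ along the sequence. Put $s(x)=\big||x|-X\big|$, $\rho=|u|$, $Q=\Im(\bar uu')$, and $E=\frac12|u'|^2-\frac14(\zeta-\rho^2)^2$. The equation gives
\[
Q'=\eps\rho^2+\eta F\Im u,\qquad E'=\eps Q-\eta F\Re u'.
\]
Since $Q$ is bounded and $\Im u=o(1)$, averaging the first identity yields $\eps=o(\eta)$ and then $Q'=o(\eta)$. On each component of $\{s\ge1\}$ we have $Q/\rho^2=(\arg u)'$, and $\arg u$ varies by $o(1)$. By the mean value theorem, every interval of length $\eta^{-1/2}$ contains a point where $Q=o(\sqrt\eta)$. Hence $Q=o(\sqrt\eta)$ everywhere.

It follows that $\rho''=\rho(\rho^2-\zeta)+O(\eta)$ on $\{s\ge1\}$. There the maximum principle gives $|\rho-\sqrt\zeta|+|\rho'|\le C(\eu^{-\alpha s}+\eta)$ for some $\alpha>0$. As $|u'|^2=\rho'^2+Q^2/\rho^2$, we obtain $|u'|\le C(\eu^{-\alpha s}+\sqrt\eta)$, and $E=o(\eta)$ wherever $s\ge R:=\eta^{-1/4}$.

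Let $x_1=-X-R$. If $R\le X$, let $x_2=-X+R$. Otherwise let $x_2$ maximize $\rho$ on $[-X,X]$, so that $\rho'(x_2)=0$. In both cases $E(x_2)\le o(\eta)$, $s(x_2)\to\infty$, and $x_2-x_1\le3R$. Since $u''$ is bounded, $u'(\cdot-X)\to\psi'$ locally uniformly. With the bound on $|u'|$, this gives
\[
o(\eta)\ge E(x_2)-E(x_1)=o(\eta)-\eta\int_{x_1}^{x_2}F\Re u'\,\de x=o(\eta)-\eta\M(-X).
\]
Thus $\M(-X)\ge o(1)$. The same argument for $u(-\,\cdot)$ gives $\M(X)\ge o(1)$. But $\M(X)+\M(-X)=-4\sqrt\zeta$, a contradiction.
\end{proof}

\end{document}
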